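\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\term}[1]{\operatorname{\mathsf{#1}}}
\newcommand{\gctt}{\ensuremath{\mathsf{GCTT}}}
\newcommand{\ctt}{\ensuremath{\mathsf{CTT}}}
\newcommand{\later}{\mathord{\triangleright}}
\newcommand{\Later}{\mathord{\blacktriangleright}}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\Path}{\term{Path}}
\newcommand{\El}{\term{El}}
\newcommand{\Ty}{\mathsf{Ty}}
\newcommand{\Tm}{\mathsf{Tm}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
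\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Psh}{\operatorname{Psh}_\infty}
\newcommand{\sPsh}{\operatorname{sPsh}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator*{\colim}{colim}

\title{Guarded Cubical Type Theory:\\ The Exact Range of its Semantics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines which $\infty$-categories are presented by models of guarded cubical type theory (\gctt).
Birkedal et al.\ introduced \gctt{} and modelled it in one category, that of cubical presheaves on $\omega$.
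We prove that an $\infty$-category is presented by a model if and only if it is locally cartesian closed and has a left exact later modality with guarded fixed points, a natural numbers object, and a univalent universe closed under this structure.
Our models satisfy all judgemental equations of \gctt, including those that compute compositions, and the modality need not have a left adjoint.
For every accessible later modality on a Grothendieck $\infty$-topos that satisfies L\"ob's rule, we moreover obtain step-indexed models, in which fixed points unfold judgementally.
We also show that step-indexing cannot reach every case, and that the original model does not present the $\infty$-topos of trees.
\end{abstract}

\section{Introduction}

Guarded recursion~\cite{Nakano} makes self-reference safe by delaying it.
A type-former $\later$ marks data that may only be used after one step, a map $\nxt : A\to\later A$ postpones data, and every function $\later A\to A$ has a fixed point.
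The standard example is the topos of trees~\cite{BMSS}, in which a type is a tower of sets $X_0\leftarrow X_1\leftarrow\cdots$ and
\[
  (\later X)_0 = 1, \qquad (\later X)_{n+1}=X_n .
\]

\emph{Guarded cubical type theory} (\gctt), due to Birkedal, Bizjak, Clouston, Grathwohl, Spitters and Vezzosi~\cite{GCTT}, adds these constructs to the cubical type theory (\ctt) of Cohen et al.~\cite{CCHM}.
The main theorem of~\cite{GCTT} is that \gctt{} has a model in presheaves on $\square\times\omega$, where $\square$ is the category of De Morgan cubes.
Subsequent cubical models of guarded recursion~\cite{MV,KMV,AKGB} support richer calculi, but have the same shape: they consist of cubical presheaves on an ordinary category, and $\later$ is an explicitly given right adjoint.

Such a model shows that the theory is consistent.
To use \gctt{} as an internal language we need to know \emph{where} it can be interpreted.
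Since its types behave like spaces, this is a question about $\infty$-categories.
There are two obstacles.
A functor between $\infty$-categories preserves limits only up to homotopy, whereas the delayed substitutions of \gctt{} obey strict equations.
Further, the types of \ctt{} carry composition operations, and the theory prescribes how these compute at each type-former.

In Sec.~\ref{sec:gctt} we define \emph{guarded $\infty$-categories}, by conditions that mention neither cubes nor step-indices, and show that every model of \gctt{} gives rise to one.
Our main result, Thm.~\ref{thm:main}, is that these conditions are also sufficient: every guarded $\infty$-category is presented by a model.
The model of~\cite{GCTT} has the additional feature that fixed points are strictly equal to their unfoldings.
Thm.~\ref{thm:topos} recovers this feature for every Grothendieck $\infty$-topos with an accessible later modality that satisfies L\"ob's rule.

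In Sec.~\ref{sec:semantics} we construct the models.
The central step replaces a later modality by a functor on simplicial presheaves that preserves finite limits strictly, preserves fibrations, and has a strictly natural $\nxt$.
We build this functor from two right adjoints and one directed colimit.
The section ends with two counterexamples that separate our theorems from the original semantics.

We work classically and assume arbitrarily large inaccessible cardinals; `small' is relative to one of them.
Our terminology for $\infty$-categories follows Lurie~\cite{HTT}.

\section{Guarded Cubical Type Theory and $\infty$-Categories}
\label{sec:gctt}

This section recalls the type theory, extracts an $\infty$-category from each of its models, and states our results.

\subsection{The Type Theory}

By \ctt{} we mean the theory of~\cite{CCHM}, with $\Pi$, $\Sigma$, path types, natural numbers $\N$, systems, compositions, glueing, and a Russell-style universe $\U$.
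It has equations for composition at each type-former.
Those that we will have to verify by hand are
\begin{gather}
  \term{comp}^i \N\,[\varphi\mapsto 0]\,0 = 0, \qquad
  \term{comp}^i \N\,[\varphi\mapsto \term{s} u]\,(\term{s} a) = \term{s}(\term{comp}^i \N\,[\varphi\mapsto u]\,a), \label{eq:compN}\\
  \term{comp}^i \U\,[\varphi\mapsto E]\,A = \term{Glue}\,[\varphi\mapsto(E[1/i],\ \term{equiv}^i E[1-i/i])]\,A. \label{eq:compU}
\end{gather}

\gctt{}~\cite{GCTT} adds \emph{delayed substitutions} $\xi$ from a context $\Gamma$ to a telescope $\Gamma'$ over it.
The empty list is one, and $\xi$ may be extended to $\xi[x\gets t]$ when $\Gamma\vdash t:\later\xi.A$.
If $\Gamma,\Gamma'\vdash t:A$ then $\Gamma\vdash\nxt\,\xi.\,t:\later\xi.A$, and $\U$ is closed under $\later$.
Both $\later$ and $\nxt$ satisfy three equations: an unused binding may be dropped, independent adjacent bindings may be exchanged, and a binding $x\gets\nxt\,\xi.\,t$ following $\xi$ may be replaced by the substitution $[t/x]$.
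In addition $\nxt\,\xi[x\gets t].\,x=t$.

Finally, given $\Gamma,x:\later A\vdash t:A$ and $r:\I$, there is a term $\term{dfix}^r x.t:\later A$ with
\begin{equation}\label{eq:dfix}
  \term{dfix}^1 x.t=\nxt\; t[\term{dfix}^0 x.t/x].
\end{equation}
The term $\term{fix}x.t= t[\term{dfix}^0x.t/x]$ is thus path equal to $t[\nxt\,\term{fix}x.t/x]$.

A \emph{model} is a category with families that supports all these operations and equations, strictly stably under substitution.
We call a model \emph{step-indexed} if its contexts form a Grothendieck topos, $\later$ is induced by a pointed left exact endofunctor $\Later$ of this topos, and every map $\Later X\to X$ has a strict fixed point, whether or not $X$ is a type.
The model of~\cite{GCTT} is step-indexed.

\subsection{Guarded $\infty$-Categories}
\label{sec:guarded}

Let $\cE$ be a locally cartesian closed $\infty$-category, with a terminal object.
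A \emph{later modality} on $\cE$ is a left exact functor $\later:\cE\to\cE$ with a natural transformation $\nxt:\id\to\later$.
For $A\to\Gamma$ we put $\later_\Gamma A=\Gamma\times_{\later\Gamma}\later A$.
This operation commutes with pullback, and comes with a map $\nxt:A\to\later_\Gamma A$.
The modality satisfies \emph{L\"ob's rule} if $1$ is the only subterminal object $H$ that admits a map $\later H\to H$.
We need three more notions, in which $A_\Delta$ denotes the pullback of $A$ along $\Delta\to\Gamma$.
\begin{itemize}
\item A map $A\to\Gamma$ \emph{has guarded fixed points} if, for every $\Delta\to\Gamma$ and every $f:\later_\Delta A_\Delta\to A_\Delta$ over $\Delta$, the space of sections $a$ equipped with a homotopy $a\simeq f\circ\nxt\circ a$ is contractible.
\item Let $\NN$ be an object with a point $0$ and an endomorphism $s$.
A map $P\to\Gamma\times\NN$ \emph{admits induction} if, for every $\Delta\to\Gamma$ and every lift of $0$ and $s$ to $P_\Delta$, the space of sections of $P_\Delta$ equipped with homotopies making them preserve $0$ and $s$ is contractible.
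If all such maps admit induction, $\NN$ is a \emph{natural numbers object}.
\item A map $u:\widetilde U\to U$ is \emph{univalent} if $\Map(\Gamma,U)\to(\cE_{/\Gamma})^{\simeq}$ is a monomorphism of spaces for all $\Gamma$.
Its pullbacks are called \emph{$u$-small}, and an object is $u$-small if its map to $1$ is.
A \emph{universe} is a univalent map whose small maps include the equivalences and are closed under composition, diagonals, dependent products and $\later$.
\end{itemize}

\begin{definition}
A \emph{guarded $\infty$-category} is a locally cartesian closed $\infty$-category with a later modality for which all maps have guarded fixed points, a universe $u$, and a $u$-small natural numbers object.
\end{definition}

Univalence says that $U$ maps by an equivalence to the object of equivalences between fibres of $u$~\cite{GK}.
Likewise, guarded fixed points and induction say that an object of solutions maps by an equivalence to an object of problems.
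So each of the three conditions asserts the invertibility of a map built from finite limits, dependent products and $\later$.
We refer to this as the \emph{internal form} of the condition.
It is preserved by any functor that preserves these operations.

\subsection{The $\infty$-Category of a Model}
\label{sec:ofmodel}

Birkedal et al.\ show that any two guarded fixed points of a function are path equal.
We need the coherent form of this fact.

\begin{lemma}[Contractibility of fixed points]\label{lem:contr}
In \gctt, for $f:\later A\to A$, the type $\term{Fix}f=(a:A)\times\Path A\,a\,(f(\nxt\, a))$ is contractible.
\end{lemma}
\begin{proof}
It is inhabited, by $\term{fix}$ and \eqref{eq:dfix}.
Given elements $(a,p)$ and $(b,q)$, define $g:\later(\Path A\,a\,b)\to\Path A\,a\,b$ by
\[
  g\,h = p\cdot\big(\langle i\rangle f(\nxt[e\gets h].\,e\,i)\big)\cdot q^{-1}.
\]
By the description of paths in $\Sigma$-types, the type of paths from $(a,p)$ to $(b,q)$ is equivalent to the type of $e:\Path A\,a\,b$ together with a path from $e$ to $p\cdot(\langle i\rangle f(\nxt\,(e\,i)))\cdot q^{-1}$.
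This is $\term{Fix}g$, which is inhabited.
\end{proof}

For a model $\cM$, let $\cT(\cM)$ be the category of closed telescopes $(x_1:A_1,\dots,x_n:A_n)$ and substitutions.
Let $\cE(\cM)$ be its $\infty$-categorical localisation at the maps that are invertible up to paths.
Taking as fibrations the maps isomorphic to projections makes $\cT(\cM)$ a category of fibrant objects~\cite{AKL,vdB}.
We use the following standard consequences~\cite{Kapulkin}, \cite[Secs.~7.5--7.6]{Cisinski}.
The $\infty$-category $\cE(\cM)$ is locally cartesian closed, and $\Sigma$, $\Path$ and $\Pi$ compute its composites, diagonals and dependent products.
Every map is represented by a substitution and is equivalent to a projection.
A projection is invertible exactly when the corresponding type is contractible.
A functor preserving fibrations, trivial fibrations, pullbacks of fibrations and the terminal object induces a left exact functor of localisations.

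\begin{proposition}\label{prop:necessary}
For every model $\cM$ of \gctt, the $\infty$-category $\cE(\cM)$ is guarded.
\end{proposition}
\begin{proof}
Define $\later$ on telescopes by
\[
  \later(x_1:A_1,\ x_2:A_2,\ \dots)=(y_1:\later A_1,\ y_2:\later[x_1\gets y_1].A_2,\ \dots),
\]
and on substitutions by applying $\nxt\,\xi$ to each component, where $\xi=[\vec x\gets\vec y]$.
By the equations for delayed substitutions this is a functor, it preserves projections, their pullbacks and the empty telescope, and $\vec x\mapsto\nxt\,\vec x$ is natural.
If $A$ has centre $c$ and contraction $h$, then $\later\xi.A$ has centre $\nxt\,\xi.\,c$ and contraction $\lambda t.\langle i\rangle\nxt\,\xi[x\gets t].\,h\,x\,i$.
So $\later$ preserves trivial fibrations, and induces a later modality.

In internal form, the three conditions of Sec.~\ref{sec:guarded} ask that certain types be contractible.
For guarded fixed points this is Lem.~\ref{lem:contr}.
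For $\N$ it is the usual consequence of induction and functional extensionality~\cite{AGS}.
For the projection $u:(X:\U,x:X)\to(X:\U)$ it is the univalence theorem of~\cite{CCHM}.
Finally, $\U$ contains $\N$ and a contractible type, and is closed under $\Sigma$, $\Path$, $\Pi$ and $\later$.
\end{proof}

We say that $\cM$ \emph{presents} $(\cE,\later,\nxt,u)$ if there is an equivalence $\cE(\cM)\simeq\cE$ under which the later modalities and the universes correspond.

\subsection{The Main Theorems}

\begin{theorem}\label{thm:main}
A small $\infty$-category with a pointed endofunctor $(\later,\nxt)$ and a map $u$ is presented by a model of \gctt{} if and only if these data make it a guarded $\infty$-category.
\end{theorem}

For a universe $u$ in $\cX$, write $\cX_u$ for the full subcategory of $u$-small objects.

\begin{theorem}\label{thm:topos}
Let $\cX$ be a Grothendieck $\infty$-topos with an accessible later modality that satisfies L\"ob's rule.
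Let $u_0$ and $u$ be universes in $\cX$ such that $\NN$ is $u_0$-small, and $u_0$ and its codomain are $u$-small.
Then $\cX_u$, with the universe $u_0$, is presented by a step-indexed model of \gctt.
In this model $\term{dfix}^r x.t$ does not depend on $r$, and $\term{fix}x.t$ is the unique solution of the strict equation $a=t[\nxt\,a/x]$.
\end{theorem}

The universes in Thm.~\ref{thm:topos} serve only to bound sizes.
Write $\cX$ as a left exact localisation of a presheaf $\infty$-category.
For large inaccessible $\kappa$, the $\kappa$-compact objects are those with $\kappa$-small values.
They are closed under finite limits and dependent products, and under $\later$ by accessibility.
The relatively $\kappa$-compact maps have a univalent classifier~\cite[Thm.~6.1.6.8]{HTT}.
They are closed under $\later$, since a map from a $\kappa$-compact object to $\later Y$ factors through $\later Y'$ for some $Y'\to Y$ with $Y'$ $\kappa$-compact.
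So any two large inaccessibles give a pair $u_0,u$, and the resulting subcategories $\cX_u$ exhaust $\cX$.
L\"ob's rule cannot be omitted, because $\term{fix}$ turns a map $\later H\to H$ into a point of $H$.

\begin{example}
Let $G$ be any accessible later modality on spaces.
On towers of spaces put $(\later X)_0=1$ and $(\later X)_{n+1}=GX_n$, with $\nxt$ given by $X_{n+1}\to X_n\to GX_n$.
L\"ob's rule holds by induction on $n$, so Thm.~\ref{thm:topos} applies.
\begin{itemize}
\item For $G=\id$ this is the \emph{$\infty$-topos of trees}.
Even this case is not covered by the model of~\cite{GCTT}; see Prop.~\ref{prop:trees}.
\item If $G$ is the ultrapower by a non-principal ultrafilter on $\omega$, then $\later$ does not preserve countable products, and so has no left adjoint.
\item For $GX=X\times X$, the maps $\nxt_{\later\NN}$ and $\later\nxt_{\NN}$ send $(a,b)$ at stage $2$ to $((a,b),(a,b))$ and $((a,a),(b,b))$ respectively.
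Hence, for a variable $t:\later\N$, there is no path in \gctt{} from $\nxt\,t$ to $\nxt[x\gets t].\,\nxt\,x$.
\end{itemize}
\end{example}

\section{Semantics}
\label{sec:semantics}

In this section we prove Thm.~\ref{thm:topos} and the remaining direction of Thm.~\ref{thm:main}.
One construction serves for both, and it has four stages.
\begin{enumerate}
\item We embed the given $\infty$-category in a presheaf $\infty$-category, and extend the later modality.
\item We present the extended modality by a strictly left exact functor on simplicial presheaves.
\item We embed simplicial presheaves in a presheaf topos that models \ctt, and cut this model down to the types that come from the given $\infty$-category.
\item We interpret later types and fixed points, and identify the $\infty$-category of the resulting model.
\end{enumerate}

\subsection{Passing to Presheaves}

By \emph{presheaf data} we mean a small $\infty$-category $\cC$ together with the following structure on $\cG=\Psh(\cC)$:
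\begin{itemize}
\item an accessible later modality $(T,\eta)$;
\item universes $v_0:\widetilde V_0\to V_0$ and $v:\widetilde V\to V$ such that $v_0$ and $V_0$ are $v$-small;
\item a $v_0$-small object $\NN$ with $0$ and $s$, such that all $v$-small maps $P\to\Gamma\times\NN$ admit induction.
\end{itemize}
We require further that either
\begin{center}
(a) all $v$-small maps have guarded fixed points, \quad or \quad (b) $T$ satisfies L\"ob's rule.
\end{center}

\begin{lemma}\label{lem:data}
Every small guarded $\infty$-category is equivalent to $(\cG_v,T,\eta,v_0)$ for presheaf data satisfying (a).
Every $\cX_u$ as in Thm.~\ref{thm:topos} is of this form for presheaf data satisfying (b).
\end{lemma}
\begin{proof}
For a guarded $\infty$-category $\cE$ take $\cC=\cE$.
The Yoneda embedding $y$ preserves finite limits and dependent products.
Let $T$ be the cocontinuous extension of $y\circ\later$, with $\eta$ induced by $\nxt$.
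It is left exact~\cite[Prop.~6.1.5.2]{HTT}.
Let $V(c)=(\cE_{/c})^\simeq$.
This presheaf carries a univalent map $v$ whose small maps are the representable maps, that is, those whose pullback to any representable is representable.
Let $v_0=yu$, and take the image under $y$ of the natural numbers object.
By univalence of $u$, the map $V_0\to V$ is a monomorphism.

Smallness for either universe can be tested after pullback to representables, and so can the internal forms of induction and of guarded fixed points.
Over a representable they are the corresponding statements in $\cE$.
This gives everything except closure under $T$.
For $v_0$ we have $Tv_0=y(\later u)$.
For $v$, let $X\to Y$ be representable.
Since $T$ is cocontinuous, any map $yc\to TY$ factors through $T(ye)$ for some $ye\to Y$.
If $ye\times_YX= ye'$, then $TX\to TY$ pulls back over $T(ye)$ to $y(\later e'\to\later e)$.
Hence its pullback to $yc$ is representable.

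For the second claim, choose a fully faithful accessible $\iota:\cX\to\cG=\Psh(\cC)$ with a left exact left adjoint $\ell$.
Then $\iota$ preserves finite limits and dependent products.
Put $T=\iota\later\ell$, pointed by the unit followed by $\nxt$, so that $T\iota\simeq\iota\later$.
Take the images under $\iota$ of $u_0$, $u$ and $\NN$.
Each closure condition and each induction problem is a pullback of a generic one, which is built from these objects and so lies in the image of $\iota$.
Thus they hold because they hold in $\cX$, as does univalence.
If $H$ is subterminal and there is a map $TH\to H$, then there is a map $\later\ell H\to\ell H$.
So $\ell H=1$, hence $TH=1$, hence $H=1$.
\end{proof}

From now on we fix presheaf data, and construct a model that presents $(\cG_v,T,\eta,v_0)$.

\subsection{A Strict Later Functor}

Present $\cC$ by a category enriched in Kan complexes, and let $\bS=\sPsh(\cC)$ be its category of simplicial presheaves.
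The injective model structure on $\bS$ presents $\cG$.
It is simplicial and right proper, its cofibrations are the monomorphisms, and its weak equivalences are pointwise.
By a \emph{fibration} of simplicial presheaves we mean an injective fibration.
Every fibration is a pointwise Kan fibration.

\subparagraph*{Bimodules.}
A simplicial functor $B:\cA\to\sPsh(\cB)$ determines a limit-preserving simplicial functor
\[
  B^\sharp:\sPsh(\cB)\to\sPsh(\cA),\qquad (B^\sharp X)(a)=\Map(Ba,X).
\]
Call $B$ \emph{cofibrant} if it is projectively cofibrant as a diagram on $\cA\times\cB\op$.
Every $\infty$-functor $\cA\to\Psh(\cB)$ is presented by a cofibrant, pointwise Kan $B$~\cite[Prop.~4.2.4.4]{HTT}.

For cofibrant $B$, the functor $B^\sharp$ sends pointwise Kan fibrations to fibrations, and on pointwise Kan presheaves it computes the $\infty$-categorical mapping spaces.
Indeed, its left adjoint is $Z\mapsto Z\otimes_\cA B$, and for a simplicial set $S$ we have
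\[
  Z\otimes_\cA\big(S\times\cA(a,-)\times\cB(-,b)\big)\cong S\times Z(a)\times\cB(-,b).
\]
Testing on generating (trivial) cofibrations in the second variable, we see that $\otimes_\cA$ is a left Quillen bifunctor from the injective and the projective structure to the projective structure.

\begin{proposition}[Strictification of later]\label{prop:strict}
There are a functor $\Later:\bS\to\bS$ that preserves finite limits, and a natural transformation $\nxt:\id\to\Later$, such that
\begin{enumerate}
\item $\Later$ sends pointwise Kan fibrations to fibrations;
\item on pointwise Kan presheaves, $(\Later,\nxt)$ presents $(T,\eta)$;
\item $\Later$ preserves maps with $\kappa$-small fibres, for all large inaccessible $\kappa$.
\end{enumerate}
\end{proposition}
\begin{proof}
Every small $\infty$-category is a localisation of a poset~\cite[Tag~02MD]{Kerodon}.
Choose such a localisation $p:Q\to\cC$.
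Then $p^*:\cG\to\Psh(Q)$ is fully faithful, so the unit $\id\to p_*p^*$ is an equivalence.

We first write $p^*T$ as a directed colimit of right adjoints.
Choose a regular cardinal $\mu$ such that $T$ preserves $\mu$-filtered colimits and the subcategory $\cG^\mu$ of $\mu$-compact objects is closed under finite limits.
Put $\cA=(\cG^\mu)\op$.
The left exact functors from $\cG^\mu$ to spaces form the $\infty$-category $\Ind\cA$, in which $\cA$ consists of the corepresentable functors and is closed under finite colimits.
Restricted to $\cG^\mu$, the transformation $p^*\eta:p^*\to p^*T$ is therefore a map $Y\to F$ of diagrams $Q\op\to\Ind\cA$.
Here $Y(q)$ is corepresented by $y(pq)$, so $Y$ takes values in $\cA$.

For $q\in Q$ and $a\in\cA$, let $D_{q,a}$ be the free diagram on $a$ at $q$.
\emph{Because $Q$ is a poset}, each value of $D_{q,a}$ is either $a$ or initial, and so lies in $\cA$.
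In the presentable $\infty$-category of diagrams under $Y$, the objects $Y\sqcup D_{q,a}$ are compact and jointly detect equivalences.
Hence $F$ is a filtered colimit of objects in their closure under finite colimits, and all of these take values in $\cA$.
The colimit may be indexed by a directed poset $J$~\cite[Sec.~5.3.1]{HTT}.
We obtain a functor $L:Q\times J\op\to\cG^\mu$, a natural map $L(q,j)\to y(pq)$, and an equivalence
\begin{equation}\label{eq:colim}
  (TX)(pq)\simeq\colim_{j\in J}\Map(L(q,j),X)
\end{equation}
under $X(pq)$, natural in $q$ and in $X\in\cG^\mu$.
Both sides preserve $\mu$-filtered colimits, so \eqref{eq:colim} holds naturally for all $X\in\cG$.

We now choose three cofibrant bimodules.
Let $B_0:Q\to\bS$ be pointwise Kan and present $y\circ p$.
Let $B_1:Q\times J\op\to\bS$ present $L$.
As $B_1$ is cofibrant and $B_0$ is pointwise Kan, the map $L(q,j)\to y(pq)$ is presented by a strictly natural map $B_1(q,j)\to B_0(q)$.
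Let $B_2:\cC\to\sPsh(Q)$ be a cofibrant replacement of $c\mapsto B_0^\sharp(yc)$.
Then $B_0^\sharp$ presents $p^*$.
Since each $yc$ is pointwise Kan, $B_2$ presents $p^*\circ y$, and so $B_2^\sharp$ presents $p_*$.
The unit $\id\to p_*p^*$ is presented by the strictly natural map
\[
  X(c)=\Map(yc,X)\to\Map(B_0^\sharp yc,B_0^\sharp X)\to\Map(B_2c,B_0^\sharp X).
\]
Define
\[
  \Later X=B_2^\sharp\Big(\colim_{j\in J}\,(B_1^\sharp X)(-,j)\Big),
\]
and let $\nxt$ be the composite $X\to B_2^\sharp B_0^\sharp X\to\Later X$, whose second map is induced by $B_1\to B_0$.

Directed colimits of simplicial sets commute with finite limits, preserve Kan fibrations, and are homotopy colimits.
So $\Later$ preserves finite limits and satisfies (1).
By \eqref{eq:colim} it presents $p_*p^*T\simeq T$ with its pointing, which is (2).
A fibre of $B^\sharp X\to B^\sharp X'$ is a set of lifts of some map $\Delta^n\times Ba\to X'$.
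Hence (3) holds as soon as $\kappa$ exceeds the sizes of $\cC$, $Q$, $J$ and the three bimodules.
\end{proof}

\subsection{A Cubical Topos}

To use the standard model of \ctt{} we need an interval whose exponential functor has a right adjoint.
We obtain one by enlarging the simplex category.

Let $\mathbb P$ be the category of finite posets with a least element, and all monotone maps.
We identify posets with their nerves.
Let $I\in\mathbb P$ be the set $\{0,\frac12,1\}$, ordered by $\frac12\sqsubseteq0$ and $\frac12\sqsubseteq1$.
The numerical operations $\min$, $\max$ and $1-x$ are $\sqsubseteq$-monotone, and make $I$ a De Morgan algebra in $\mathbb P$.
As a simplicial set, $I$ is an interval subdivided into two edges.

Let $\mathbb D$ have as objects the pairs $(P,c)$ with $P\in\mathbb P$ and $c\in\cC$.
A morphism $(P',c')\to(P,c)$ is a monotone map $P'\to P$ together with a simplicial map $P'\to\cC(c',c)$.
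Let $\bP$ be the topos of set-valued presheaves on $\mathbb D$.
Presheaves on the full subcategory of pairs $([n],c)$ are exactly the objects of $\bS$.
So restriction $\rho:\bP\to\bS$ preserves limits and has a fully faithful right adjoint $\nu$, where $(\nu X)(P,c)$ is the set of simplicial maps $P\to X(c)$.
In particular $\nu$ preserves dependent products.
Let $\I$ be the image under $\nu$ of the constant presheaf $I$.
As faces we take \emph{all} propositions of $\bP$.

\begin{lemma}\label{lem:cubical}\leavevmode
\begin{enumerate}
\item $\I$ is a De Morgan algebra with $0\ne1$ and the disjunction property, and $(-)^\I$ has a right adjoint.
\item $\nu$ sends trivial fibrations to maps that lift against all monomorphisms, and fibrations to maps that admit a composition structure.
\item $\rho$ sends maps that admit a composition structure to pointwise Kan fibrations.
\end{enumerate}
\end{lemma}
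\begin{proof}
(1) The set $\I(P,c)$ consists of the monotone maps $P\to I$, and $P$ is non-empty, so $0\neq1$.
If $r\vee s=1$, then one of $r,s$ takes the value $1$ at the least element of $P$.
It is then constantly $1$, because $1$ is $\sqsubseteq$-maximal.
We have $y(P,c)\times\I\cong y(P\times I,c)$, so $(-)^\I$ is given by precomposition and has a right adjoint.

(2) The first claim holds because $\rho$ preserves monomorphisms.
If $X\to Y$ is a fibration, then evaluation at $0$ gives a trivial fibration $X^I\to X\times_YY^I$.
Its image under $\nu$ is the corresponding map for $\nu X\to\nu Y$ and $\I$.
In the object of all composition problems, consider the subobject on which the face holds.
Lifting against this inclusion gives fillers, and we evaluate them at $1$.

(3) Let $A$ be a family over $Y$ with a composition structure.
A $k$-th horn problem for its restriction consists of a map $\gamma:y([n],c)\to Y$ and a section $w$ of $A\gamma$ over the union $\Lambda$ of the faces other than the $k$-th.
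Choose $k'\in[n]$ adjacent to $k$, and let $\pi:[n]\to[n]$ send $k'$ to $k$ and fix all other points.
The formulas
\[
  h(x,0)=\pi x,\qquad h(x,1)=x,\qquad h(x,\tfrac12)=\min(\pi x,x)
\]
define a monotone map $[n]\times I\to[n]$, and hence a map $h:y([n],c)\times\I\to y([n],c)$.
It sends $\Lambda\times\I$ into $\Lambda$, since $h(x,i)\in\{x,k\}$.
The map $h(-,0)$ lands in the $k'$-th face.
Therefore
\[
  x\mapsto\term{comp}^i\,A(\gamma(h(x,i)))\ [x\in\Lambda\mapsto w(h(x,i))]\ w(h(x,0))
\]
is well defined, and it extends $w$.
\end{proof}

By (1), the standard model of \ctt{} is available in $\bP$~\cite{CCHM,OP,LOPS,CHS}.
We use it in the following form.
For each inaccessible $\kappa$ above the size of $\mathbb D$ there is a presheaf $\cU_\kappa$ such that maps $\Gamma\to\cU_\kappa$ correspond naturally to $\kappa$-small families over $\Gamma$ with a composition structure.
The operations $\Sigma$, $\Pi$, $\Path$ and $\term{Glue}$ act on the $\cU_\kappa$, satisfy the equations of \ctt, and commute with the inclusions $\cU_\kappa\subseteq\cU_{\kappa'}$.
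For $\kappa<\kappa'$, the presheaf $\cU_\kappa$ is a univalent type in $\cU_{\kappa'}$.
A type is contractible exactly when all its partial elements can be extended, and $\term{unglue}$ is an equivalence.

From now on we regard $\bS$ as a full subcategory of $\bP$ via $\nu$.
We extend $\Later$ to $\bP$ as $\nu\Later\rho$, pointed by the unit followed by $\nxt$.
The extension preserves finite limits, and maps with $\kappa$-small fibres for large inaccessible $\kappa$.
By Lem.~\ref{lem:cubical} and Prop.~\ref{prop:strict}(1), \emph{it preserves the property of admitting a composition structure}.

\begin{lemma}[Transfer]\label{lem:transfer}
Let a family in $\bP$ be built from fibrations between fibrant objects of $\bS$, by means of $\Sigma$, $\Pi$, $\Path$, $\Later$, and pullback along maps of fibrant objects of $\bS$.
Then it is a fibration in $\bS$, and presents the map of $\cG$ built by the corresponding operations.
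If that map is an equivalence, the family consists of contractible types.
\end{lemma}
\begin{proof}
The functor $\nu$ preserves all these operations, so we may perform them in $\bS$.
There, pullbacks of fibrations are homotopy pullbacks.
Fibrewise powers by $I$ are path objects, because $I$ is contractible and has distinct endpoints.
Pullback along a fibration preserves monomorphisms and, by right properness, weak equivalences.
So its right adjoint preserves fibrations and presents the dependent product.
The case of $\Later$ is Prop.~\ref{prop:strict}.
A fibration that presents an equivalence is trivial, and then Lem.~\ref{lem:cubical}(2) extends its partial elements.
\end{proof}

\subsection{A Model of \ctt{} with Prescribed Types}

Present $v$ by a fibration $\widetilde V\to V$ between fibrant objects of $\bS$.
Since $v_0$ is univalent and $v$-small, $V_0\to V$ is a monomorphism in $\cG$.
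We may therefore take $V_0\subseteq V$ to be a pointwise union of connected components.
Such an inclusion lifts against all weak equivalences, so $V_0$ is fibrant.
Present $\NN$ by a fibrant object $K$, with maps $z:1\to K$ and $s:K\to K$.

Choose inaccessibles $\kappa_0<\kappa_1<\kappa_2$ above the sizes of all data so far, and write $\cU_k$ for $\cU_{\kappa_k}$.
Choosing composition structures makes $V$, $V_0$ and $K$ types in $\cU_0$, and turns $v$ into a map $\El:V\to\cU_0$.

\subparagraph*{Types.}
In the standard model define, for $A:\cU_1$,
\begin{align*}
  R(A)&=(b:V)\times(\El b\simeq A), & \Ty&=(A:\cU_1)\times R(A),\\
  R_0(A)&=(b:V_0)\times(\El b\simeq A), & \Ty_0&=(A:\cU_0)\times R_0(A).
\end{align*}
Then $\Ty_0$ is a subpresheaf of $\Ty$.
Our model $\cM$ has the objects of $\bP$ as contexts, and the maps $\Gamma\to\Ty$ as types.
Its terms, compositions and systems are those of the underlying families.
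We write $\Tm\to\Ty$ for the generic family.

By Lem.~\ref{lem:transfer} and univalence of $v$, the type $R(\El b)$ is contractible for $b:V$.
If $R(A)$ has an element $(b,e)$, then $R(A)\simeq R(\El b)$.
So $R(A)$ is contractible whenever it is inhabited, and the same holds for $R_0(A)$.
By univalence of $\cU_1$, the projection $\Ty\to V$ has contractible fibres.
Therefore its section
\begin{equation}\label{eq:VTy}
  V\to\Ty,\qquad b\mapsto(\El b,b,\id)
\end{equation}
is an equivalence, and likewise $V_0\simeq\Ty_0$.
So, to inhabit a type of the standard model that quantifies over $\Ty$, it suffices to treat arguments of the form $\El b$.

\begin{lemma}[Lifting]\label{lem:lift}
Let $\Gamma_0\subseteq\Gamma$, and let $A:\Gamma\to\cU_1$ send $\Gamma_0$ into $\cU_0$.
Suppose that $R(A)$ has a section over $\Gamma$ and $R_0(A)$ has a section over $\Gamma_0$.
Then $A$ lifts to a map $\Gamma\to\Ty$ that sends $\Gamma_0$ into $\Ty_0$.
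The lift can be chosen to extend any given lift on a subobject $\Delta\subseteq\Gamma$ that sends $\Delta\cap\Gamma_0$ into $\Ty_0$.
\end{lemma}
\begin{proof}
Both families consist of contractible types, and every subobject is given by a face.
Extend the given section of $R_0(A)$ from $\Delta\cap\Gamma_0$ to $\Gamma_0$.
Then extend the resulting section of $R(A)$ from $\Delta\cup\Gamma_0$ to $\Gamma$.
\end{proof}

\subparagraph*{Sums, products, paths and glueing.}
We apply Lem.~\ref{lem:lift} once for each type-former, taking for $\Gamma$ the object of its arguments.
This makes the resulting operation strictly stable under substitution.

For $\Pi$ we take $\Gamma=(A:\Ty)\times(A\to\Ty)$, and for $\Gamma_0$ the same object with $\Ty_0$ in place of $\Ty$.
By \eqref{eq:VTy}, it suffices to inhabit $R((x:\El b)\to\El(b'x))$ for $b:V$ and $b':\El b\to V$.
This type is contractible by Lem.~\ref{lem:transfer}, because $v$ is univalent and its small maps are closed under dependent products.
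The same argument applies to $R_0$.
For $\Sigma$ and $\Path$ we use closure under composition and diagonals.

The type $\term{Glue}[\varphi\mapsto(E,e)]A$ is equivalent to $A$, so the required sections exist for it too.
Here we let $\Delta$ be the subobject on which $\varphi$ holds, and prescribe the lift $E$ there.
Thus $\term{Glue}[1\mapsto(E,e)]A=E$ holds in $\Ty$.
All other equations for these four type-formers concern terms, and are inherited from the standard model.

\subparagraph*{The universe.}
We interpret $\U$ by the presheaf $\Ty_0$, and take \eqref{eq:compU} as the \emph{definition} of its composition structure.
This has the correct boundary, by the equation for $\term{Glue}$ just obtained.
The projection $\Ty_0\to V_0$ is a homotopy equivalence, a property that does not depend on composition structures, and $V_0$ is $v$-small.
Hence $R(\Ty_0)$ is inhabited, and we obtain a closed type of $\cM$.
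Its terms are types via $\Ty_0\subseteq\Ty$, and it is strictly closed under the type-formers above.

\subparagraph*{Natural numbers.}
The constant presheaf of natural numbers need not be equivalent to $K$, and $K$ satisfies its computation rules only up to paths.
We repair this by recording, for each element, on which face it is a constructor.
The device is adapted from Swan's identity types~\cite{Swan}, \cite[Sec.~9.1]{CCHM}.

\begin{lemma}\label{lem:nat}
$\cM$ has a type $\N:\U$ of natural numbers with strict computation rules for $\term{natrec}$, whose composition satisfies \eqref{eq:compN}.
\end{lemma}
\begin{proof}
In the extensional internal language of $\bP$, let $(W_n)_{n:K}$ be the inductive family with one constructor $\term{node}(\varphi,w):W_n$, where $\varphi$ is a proposition and
\[
  w:[\varphi]\to(n=z)+\textstyle\sum_{m:K}(n=s\,m)\times W_m .
\]
The equalities here are strict.
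Put $\N=\sum_{n:K}W_n$, with
\[
  0=(z,\term{node}(\top,\term{inl})),\qquad \term{s}(m,x)=(s\,m,\term{node}(\top,\term{inr}(m,x))).
\]
The map $\term{s}$ is injective and misses $0$.
By structural recursion, when we define a function at $a:\N$ we may use its value at $a'$ on the extent that $a=\term{s}a'$.

Each $W_n$ is a type of partial elements, so its own partial elements extend, by taking the dependent conjunction of the two extents.
Hence the projection $\N\to K$ lifts against all monomorphisms.
So does $K^\I\to K$, and therefore so does evaluation at $0$, $\N^\I\to\N$.
In other words, a filler for a composition problem in $\N$ that is given on some extent can be extended to a total filler.

We define a filler $F(\varphi,u,a):\I\to\N$ for each problem by recursion on $a$.
On the extent that $a=0$ and $u=0$, we prescribe the constant path $0$.
On the extent that $(u,a)=(\term{s}u',\term{s}a')$ for some, necessarily unique, problem $(\varphi,u',a')$, we prescribe $\term{s}\circ F(\varphi,u',a')$.
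These extents are disjoint, and we extend.
Evaluating $F$ at $1$ gives a composition structure that satisfies \eqref{eq:compN}.
The projection $\N\to K$ is now an equivalence of types that preserves zero and successor.
In particular $R_0(\N)$ is inhabited.

For the eliminator we work in the generic context, which consists of $P:\N\to\Ty$, $p_0:P\,0$ and $p_s:(a:\N)\to P\,a\to P(\term{s}a)$.
By Lem.~\ref{lem:transfer}, $K$ admits induction up to paths for families in $V$.
By \eqref{eq:VTy} and univalence, $\N$ admits it for families in $\Ty$.
So there are a section $\sigma$ of $P$, a path $\alpha$ from $\sigma\,0$ to $p_0$, and paths $\beta_a$ from $\sigma(\term{s}a)$ to $p_s\,a\,(\sigma\,a)$.
By recursion we define $\tau\,a$ in the contractible type $(p:P\,a)\times\Path(P\,a)\,(\sigma\,a)\,p$.
We prescribe
\[
  \tau\,0=(p_0,\alpha),\qquad
  \tau(\term{s}a)=\big(p_s\,a\,((\tau\,a).1),\ \beta_a\cdot\langle i\rangle\,p_s\,a\,((\tau\,a).2\,i)\big)
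\]
on the extents where the argument has these forms, and extend by contractibility.
The first component of $\tau$ interprets $\term{natrec}$, and satisfies both computation rules strictly.
\end{proof}

\subparagraph*{Summary.}
$\cM$ is a model of all of \ctt, and each of its types is equivalent to a pullback of $v$.

\subsection{Adding Later Types and Fixed Points}

\begin{lemma}\label{lem:code}
There is a map $\widehat\later:\Later\Ty\to\Ty$ that sends $\Later\Ty_0$ into $\Ty_0$, and along which $\Tm$ pulls back to $\Later\Tm\to\Later\Ty$.
\end{lemma}
\begin{proof}
The map $\Later\Tm\to\Later\Ty$ has $\kappa_1$-small fibres.
Over the subobject $\Later\Ty_0$ it has $\kappa_0$-small fibres, since $\Later$ preserves pullbacks.
In a presheaf topos, a presentation of a map as a small family extends from any subobject of its base~\cite{GSS}.
So we may present this map as a $\kappa_1$-small family that is $\kappa_0$-small over $\Later\Ty_0$.
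It admits a composition structure.
Choosing one gives a map $\Later\Ty\to\cU_1$ that sends $\Later\Ty_0$ into $\cU_0$.

The functor $\Later$ preserves fibrewise homotopies: a homotopy $h:\I\times X\to Y$ over $\Gamma$ induces
\[
  \I\times\Later X\xrightarrow{\nxt\times\id}\Later\I\times\Later X\cong\Later(\I\times X)\xrightarrow{\Later h}\Later Y
\]
over $\Later\Gamma$, and this has the right endpoints by naturality of $\nxt$.
By definition, $\Tm$ is fibrewise homotopy equivalent to the pullback of $v$ along $\Ty\to V$.
Hence $\Later\Tm$ is fibrewise homotopy equivalent to a pullback of $\Later v$.
The fibration $\Later v$ presents the $v$-small map $Tv$, so $R$ of it is inhabited by Lem.~\ref{lem:transfer}.
The same argument applies to $v_0$ and $R_0$, and we conclude by Lem.~\ref{lem:lift}.
\end{proof}

\subparagraph*{Delayed substitutions.}
We interpret a delayed substitution from $\Gamma$ to $\Gamma'$ as a map $\xi:\Gamma\to\Later(\Gamma,\Gamma')$ that lies over $\nxt:\Gamma\to\Later\Gamma$.
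The empty one is $\nxt$.
For $A:(\Gamma,\Gamma')\to\Ty$ put
\[
  \later\xi.A=\widehat\later\circ\Later A\circ\xi .
\]
Since $\Later$ preserves pullbacks, the terms $t$ of this type are the lifts of $\xi$ to $\Later(\Gamma,\Gamma',x:A)$.
We let $\xi[x\gets t]$ be that lift.
Viewing a term $a$ of $A$ as a section, we put $\nxt\,\xi.\,a=\Later a\circ\xi$.

For $\gamma:\Delta\to\Gamma$ we have $\Later(\Delta,\Gamma'\gamma)\cong\Later\Delta\times_{\Later\Gamma}\Later(\Gamma,\Gamma')$.
The substitution of $\xi$ along $\gamma$ is the map with components $\nxt$ and $\xi\circ\gamma$, and all the operations above commute with it.

For any $\sigma:(\Gamma,\Gamma')\to(\Gamma,\Gamma'')$ over $\Gamma$, functoriality of $\Later$ gives
\[
  \later(\Later\sigma\circ\xi).A=\later\xi.(A\sigma),\qquad
  \nxt\,(\Later\sigma\circ\xi).\,a=\nxt\,\xi.\,(a\sigma).
\]
The equations for dropping, exchanging and substituting a binding are the cases in which $\sigma$ is a projection, a symmetry, and the section determined by a term.
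The equation $\nxt\,\xi[x\gets t].\,x=t$ holds because both sides are the same map $\Gamma\to\Later\Tm$.
The universe is closed under $\later$ by Lem.~\ref{lem:code}.
\gctt{} has no equation for composition at later types, so the structure chosen in that lemma suffices.

\subparagraph*{Fixed points.}
It is enough to construct an element $(a,p)$ of $\term{Fix}f$ in the generic context $A:\Ty,\ f:\later A\to A$.
Given this, we instantiate $f$ with $\lambda x.t$ and define
\[
  \term{dfix}^r x.t=\nxt\,(p\,r).
\]
The endpoints are $\nxt\,a$ and $\nxt\,(f(\nxt\,a))$, so \eqref{eq:dfix} holds.

In case (a), by \eqref{eq:VTy} we may assume $A=\El b$ with $b:V$.
The family $\later\El b$ is the pullback of $\Later v$ along $\nxt:V\to\Later V$.
So $\term{Fix}f$ is contractible by Lem.~\ref{lem:transfer}, because $v$ has guarded fixed points.

In case (b) we take the strict solution $a$ given by the next lemma, and let $p$ be constant.
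The proof is the usual well-founded construction of guarded fixed points (compare~\cite{BMSS}), with stages generated by $\Later$ itself.

\begin{lemma}\label{lem:strictfix}
Assume (b).
For every map $A\to\Gamma$ in $\bP$ and every $f:\Gamma\times_{\Later\Gamma}\Later A\to A$ over $\Gamma$, there is exactly one section $a$ with $a=f\circ(\id,\nxt\circ a)$.
\end{lemma}
\begin{proof}
Let $H\subseteq1$ in $\bP$ satisfy $\Later H\subseteq H$.
Then $\rho H$ is subterminal, hence pointwise Kan, and $\Later\rho H\subseteq\rho H$.
By Prop.~\ref{prop:strict}(2) and (b) we get $\rho H=1$.
So $\Later H=\nu\Later\rho H=1$, and $H=1$.
It follows that the increasing sequence of subterminals with $H_0=\emptyset$, $H_{\alpha+1}=\Later H_\alpha$ and unions at limits eventually reaches $1$.

We show by induction that there is a unique solution $a_\alpha$ over $\Gamma_\alpha=\Gamma\times H_\alpha$.
At zero and at limits, the earlier solutions are compatible by uniqueness, and we glue them.
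At a successor, $\nxt:\Gamma_{\alpha+1}\to\Later\Gamma_{\alpha+1}$ factors through the subobject $\Later\Gamma_\alpha=\Later\Gamma\times H_{\alpha+1}$, by a map $n$ say.
For any section $b$ over $\Gamma_{\alpha+1}$, naturality gives $\nxt\circ b=\Later(b|_{\Gamma_\alpha})\circ n$.
A solution $b$ restricts to $a_\alpha$, so it must equal $f\circ(\mathrm{incl},\Later a_\alpha\circ n)$.
Conversely, this section restricts on $\Gamma_\alpha$ to $f\circ(\mathrm{incl},\nxt\circ a_\alpha)=a_\alpha$, and is therefore a solution.
\end{proof}

\subparagraph*{Summary.}
$\cM$ is a model of \gctt.
In case (b) it is step-indexed, $\term{dfix}^r$ is independent of $r$, and strict fixed points are unique.

\subsection{Identifying the Model}

\begin{proposition}\label{prop:presents}
$\cM$ presents $(\cG_v,T,\eta,v_0)$.
\end{proposition}
\begin{proof}
Let $\bF\subseteq\bS$ be the full subcategory of $\kappa_1$-small fibrant objects that present $v$-small objects.
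It is closed under weak equivalence among $\kappa_1$-small fibrant objects and contains all fibres of $v$, so its localisation is $\cG_v$.
Its weak equivalences are the $I$-homotopy equivalences, since all objects of $\bS$ are cofibrant.

A non-empty telescope is isomorphic to a closed type, and a closed type is homotopy equivalent to a fibre of $v$.
Conversely, a $\kappa_1$-small presheaf that admits a composition structure and is homotopy equivalent to an object of $\bF$ underlies a closed type.
So $\cT(\cM)$ is equivalent to the full subcategory $\cT\subseteq\bP$ of such presheaves.

Let $\Phi$ be a functorial fibrant replacement in $\bS$ that preserves $\kappa_1$-smallness.
The functors $\nu:\bF\to\cT$ and $\Phi\rho:\cT\to\bF$ preserve equivalences.
For $X\in\bF$ the natural map $X\to\Phi\rho\nu X$ is an equivalence.
The natural map $\Gamma\to\nu\Phi\rho\Gamma$ is an equivalence when $\Gamma=\nu X$, and hence for all $\Gamma\in\cT$, by naturality and two-out-of-three.
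Thus $\rho$ induces an equivalence $\cE(\cM)\simeq\cG_v$.

By induction on length, the telescope $\later\Gamma$ of Prop.~\ref{prop:necessary} is naturally isomorphic to $\Later\Gamma$, compatibly with $\nxt$.
We have $\rho\Later\Gamma\cong\Later\rho\Gamma$, and $\rho\Gamma$ is pointwise Kan by Lem.~\ref{lem:cubical}(3).
So the later modalities correspond, by Prop.~\ref{prop:strict}(2).
The generic family over $\Ty_0$ is equivalent to $v_0$, so the universes correspond as well.
\end{proof}

Thm.~\ref{thm:main} now follows from Prop.~\ref{prop:necessary}, Lem.~\ref{lem:data} and Prop.~\ref{prop:presents}.
Thm.~\ref{thm:topos} follows from Lems.~\ref{lem:data} and~\ref{lem:strictfix} and Prop.~\ref{prop:presents}.

\subsection{Comparison with the Original Semantics}

Write $\cM_\omega$ for the model of~\cite{GCTT}, and $\bot$ for the type $\Path\N\,0\,1$.
In $\cM_\omega$ the type $\later^k\bot$ is a point at the stages $n<k$, and is empty at the others.

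\begin{proposition}\label{prop:trees}
$\cM_\omega$ does not present $\cX_u$ for the $\infty$-topos of trees $\cX$, for any universes as in Thm.~\ref{thm:topos}.
\end{proposition}
\begin{proof}
For a finite set $J$ of names, let $A(J,n)$ be the set of all functions from the vertices $\{0,1\}^J$ to $\{m\in\omega\mid m\ge n\}$.
Restriction in $n$ is given by inclusion.
The faces of $\cM_\omega$ do not depend on $n$, and at a vertex each face is either true or false.
So $A$ has a composition structure: at each vertex, return the end of the given partial path if the face holds, and the given base otherwise.
Any two elements of $A$ are naturally joined by a path, so $A$ is subterminal in $\cE(\cM_\omega)$.

The constant $k$ defines a map $\later^k\bot\to A$ for each $k$.
But $A$ has no closed term, as this would be a number greater than or equal to every $n$.
In the $\infty$-topos of trees, a subterminal object that receives maps from all $\later^k\bot$ is terminal.
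\end{proof}

The next result shows that `model' cannot be strengthened to `step-indexed model' in Thm.~\ref{thm:main}.

\begin{proposition}\label{prop:sharp}
Some guarded $\infty$-category is not presented by any step-indexed model.
\end{proposition}
\begin{proof}
Models of \gctt{} are closed under products and filtered colimits.
So sequences in $\cM_\omega$, modulo eventual equality, form a model $\cM^*$, and $\cE(\cM^*)$ is guarded.
Let $X_n$ be the closed type given by the sequence $(\later^{k-n}\bot)_{k\ge n}$.
Then $\later X_{n+1}=X_n$, and $X_0$ has no closed term.

Any model presenting $\cE(\cM^*)$ therefore has closed types $Y_n$ and functions $\later Y_{n+1}\to Y_n$, such that $Y_0$ has no closed term.
If the model is step-indexed, we may form $Y=\prod_nY_n$ in its topos of contexts.
The map $\Later Y\to\prod_n\Later Y_{n+1}\to Y$ then has a fixed point.
Its first component is a closed term of $Y_0$, a contradiction.
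\end{proof}

\section{Conclusion}

We have established three results about the semantics of \gctt.
\begin{itemize}
\item The $\infty$-categories presented by its models are exactly the guarded $\infty$-categories.
\item Every accessible later modality on a Grothendieck $\infty$-topos that satisfies L\"ob's rule is presented, up to any size bound, by a step-indexed model with judgemental unfolding of fixed points.
\item Step-indexed models do not reach all guarded $\infty$-categories, and the original one differs from the $\infty$-topos of trees.
\end{itemize}

\subparagraph*{Further work.}
We do not know whether \emph{every} guarded $\infty$-category is presented by a model with judgemental unfolding.
By Prop.~\ref{prop:sharp} such a model could not always be step-indexed.
The question is closely related to whether judgemental unfolding is conservative over \gctt.
We have also not shown that two models presenting the same $\infty$-category are connected by morphisms of models, and we have not treated clocks or higher inductive types.
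Our construction is classical, and a constructive version would be of interest.

\subparagraph*{Related work.}
The closest work is that of Birkedal et al.~\cite{GCTT}.
They obtain compositions at later types by commuting $\later$ with products over the interval and over faces.
We do not need such isomorphisms, and use Prop.~\ref{prop:strict} and Lem.~\ref{lem:cubical} instead.
Cubical presheaf models for calculi with ticks, clocks and multiple modalities appear in~\cite{MV,KMV,AKGB}.
Birkedal and M{\o}gelberg~\cite{BM} model guarded recursion in intensional type theory by presheaves on well-founded posets, and introduced the code $\widehat\later$.
General $1$-topos models are studied in~\cite{BMSS,PS}.

Shulman~\cite{Shulman} interprets homotopy type theory in all Grothendieck $\infty$-toposes.
Cherradi~\cite{Cherradi} reaches elementary ones through the Yoneda embedding, an idea that we follow in Lem.~\ref{lem:data}.
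Proofs of the corresponding internal language conjecture have recently been announced~\cite{Maruyama,Internal}.
These results concern Martin-L\"of identity types, without compositions or a later modality.

Equipping the types of a cubical model with proofs of a homotopy proposition is the method of Coquand, Ruch and Sattler~\cite{CRS}.
They also study strictly left exact pointed operations, and give levelwise contractible types that are not contractible; Prop.~\ref{prop:trees} is an instance of that phenomenon.
Coquand, H\"ofer and Sattler~\cite{CHoS} extend the method to internal sites, of which our $\mathbb D$ is an example, and consider locally homotopy representable types.
The embedding of simplicial sets in presheaves on finite posets follows Streicher and Weinberger~\cite{SW}.
Our interval is Kleene's three-valued algebra, a subalgebra of the twist construction used by Cavallo and Sattler~\cite{CS} to model reversals.
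The first half of the proof of Prop.~\ref{prop:strict} is a form of the classical level representation of diagrams of pro-objects~\cite{AM}.

\end{document}
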